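\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\BS}{\mathbb S}
\newcommand{\BP}{\mathbb P}
\newcommand{\BE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dint}{\,\mathrm d}
\newcommand{\sfp}{\mathsf p}
\newcommand{\fc}{\mathfrak c}
\DeclareMathOperator{\vr}{vr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Kendall's problem uniformly in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Large cells of an isotropic Poisson hyperplane tessellation are nearly round. This statement, conjectured by David Kendall, is known in every fixed dimension. We determine the shape of large cells with bounds that hold in all dimensions at once. Condition the Crofton cell in $\R^d$ on having volume radius at least $t$ times its natural scale. As $t\to\infty$, however slowly compared with $d$, the ratio of circumradius to volume radius tends to $1$, whereas the ratio of inradius to volume radius is $\sqrt{1-t^{-2/d}}+o(1)$. Thus the cell always has nearly the volume radius of its circumball, but it approaches a ball in the Hausdorff sense if and only if $(\ln t)/d\to\infty$. We also find the asymptotic distribution of the volume. In spherical space, we obtain the corresponding distribution and show that a large cell has most of its volume in a cap of nearly minimal radius as soon as the intensity is large compared with $d$. The main tool in the Euclidean case is a Brunn--Minkowski inequality for the law of the cell.
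\end{abstract}
\maketitle

\section{Introduction}

A stationary isotropic Poisson hyperplane process divides $\R^d$ into convex polytopes. The one containing the origin is the \emph{Crofton cell} $Z_0$. Kendall conjectured that, in the plane, the shape of $Z_0$ becomes circular when its area is conditioned to be large. Kovalenko \cite{Kov} proved this. Hug, Reitzner and Schneider \cite{HRS} treated all dimensions and directional distributions, and Hug and Schneider \cite{HS07} treated general size functionals; see \cite[Chap.~12]{HS24} for an account. Hug and Reichenbacher \cite{HR} carried the theory over to the sphere $\BS^d$, where high intensity takes the place of large size.

In all of these results the dimension is fixed. The proofs for hyperplanes combine a stability estimate for an isoperimetric inequality with polytopal approximation, and both steps lose factors that are at least exponential in $d$. A separate line of research studies Poisson cells as $d\to\infty$, without conditioning on size \cite{HH,HHRT,IKM,Kab,OR}. It indicates, for instance through the isoperimetric ratio considered in \cite{HHRT}, that the unconditioned Crofton cell is far from round. This leaves a basic question open: how large must a cell be, in terms of $d$, before Kendall's phenomenon appears?

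We answer this question. Let $V$ denote volume, let $B^d$ be the unit ball and $\kappa_d=V(B^d)$. For a convex body $K$ we write $r(K)$ for the inradius, $R(K)$ for the circumradius and $\vr(K)=(V(K)/\kappa_d)^{1/d}$ for the volume radius, so that $r\le\vr\le R$. We normalize the process so that on average one hyperplane meets $B^d$. A ball of volume $\BE V(Z_0)$ then has radius between $\frac12d^{3/2}$ and $3d^{3/2}$. For $t\ge2$ put
\[
\lambda=\lambda(t)=\sqrt{1-t^{-2/d}} .
\]

\medskip
\textbf{Theorem A.} {\em For every $\eps\in(0,1]$ there is a number $t_0$ such that, for all $d\ge2$, $t\ge t_0$ and $a=td^{3/2}$,
\[
\BP\bigl(R(Z_0)>(1+\eps)a\ \text{ or }\ |r(Z_0)-\lambda a|>\eps a\ \big|\ \vr(Z_0)\ge a\bigr)\le\exp\bigl(-d\,t^{\eps/500}\bigr).
\]
The same holds for the typical cell.}
\medskip

The point is that $t_0$ does not depend on $d$. For every $j$, the radius of the ball with the same $j$th intrinsic volume as $Z_0$ lies between $\vr(Z_0)$ and $R(Z_0)$. So a large cell is nearly extremal for all the classical inequalities between intrinsic volumes, uniformly in the dimension. The inradius behaves differently. If $t\to\infty$ and $(\ln t)/d\to\beta\in[0,\infty]$, then
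\[
r(Z_0)/R(Z_0)\longrightarrow\sqrt{1-e^{-2\beta}}
\]
in conditional probability. Hence Kendall's conjecture, in its usual Hausdorff form, holds if and only if $\beta=\infty$. The transition takes place at volumes $e^{\Theta(d^2)}\,\BE V(Z_0)$, and below it the known dimension dependence cannot be removed.

The factor $\lambda$ also enters the distribution of the volume. For fixed $d$, one has $\ln\BP(\vr(Z_0)\ge a)\sim-a$ as $a\to\infty$, by \cite{HS07}. The uniform statement is as follows.

\medskip
\textbf{Theorem B.} {\em For every $\eps\in(0,1]$ there is a number $t_0$ such that, for all $d\ge2$, $t\ge t_0$ and $a=td^{3/2}$,
\[
e^{-(1+\eps)\lambda a}\le\BP(\vr(Z_0)\ge a)\le e^{-(1-\eps)\lambda a}.
\]}

Now let $Z_0$ be the Crofton cell of an isotropic Poisson hypersphere tessellation of $\BS^d$, with $\gamma$ hyperspheres on average. Let $\sigma_d^\circ$ be the normalized spherical Lebesgue measure and $v(\alpha)$ the measure of a cap of radius $\alpha$. Put $\phi(y)=\sigma_d^\circ(\{u:|u_1|\le y\})$. This is the probability that a random hypersphere hits a given cap of radius $\arcsin y$.

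\medskip
\textbf{Theorem C.} {\em For $\alpha\in(0,\pi/2)$ and $\eps\in(0,1)$ there are $t_0,\delta>0$ with the following property. If $d\ge2$, $t=\gamma/d\ge t_0$ and $y=\lambda(t)\sin\alpha$, then
\[
e^{-\gamma\phi((1+\eps)y)}\le\BP\bigl(\sigma_d^\circ(Z_0)\ge v(\alpha)\bigr)\le e^{-\gamma\phi((1-\eps)y)} .
\]
Moreover, given $\sigma_d^\circ(Z_0)\ge v(\alpha)$, the following hold with probability at least $1-\exp(-dt^\delta)$:
\begin{itemize}
\item[(i)] some cap of radius $\alpha+\eps$ contains at least the fraction $1-\eps$ of the volume of $Z_0$;
\item[(ii)] the inradius of $Z_0$ is at most $\arcsin y+\eps$.
\end{itemize}}
\medskip

For fixed $d$ this gives back the limit shape and the exponential rate found in \cite{HR} for the volume. By (ii), convergence to a cap in the Hausdorff metric requires $(\ln t)/d\to\infty$.

Two limitations should be mentioned. On the sphere we control the bulk of the cell, but not its circumradius. Also, for fixed $d$ the deviation bounds of \cite{HRS,HR} decay faster in $t$ than ours.

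The proof of Theorem A rests on the fact that the law of $Z_0$ is log-concave with respect to Minkowski addition (Section \ref{sec:logconc}). This lets us compare conditional probabilities directly, with no prefactor from polytopal approximation. Together with a stability estimate for the Brunn--Minkowski inequality, it shows that the expected convex hull of a suitable number of random points in $Z_0$ is nearly a ball. A sprinkling argument then excludes thin spikes. Theorem C is proved in Section \ref{sec:sphere} by a different method, based on illumination bodies and on the use of the Blaschke--Santal\'o inequality in \cite{GHS,HR}.

Several ideas come from elsewhere. B\"or\"oczky and Schneider \cite{BS} used the Minkowski concavity of an intersection of half-spaces to study circumscribed random polytopes. Factors such as $\lambda$ are familiar from volume thresholds for random polytopes \cite{Piv}. The counting in Proposition \ref{prop:compress} is a sample compression argument in the sense of \cite{LW}.

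\section{Hyperplane tessellations and the Crofton cell}

We refer to \cite{Sch,SW} for convex and stochastic geometry. The letter $c$ denotes positive absolute constants. The phrase \emph{for large $t$} means for $t\ge t_0$, where $t_0$ may depend on parameters such as $\eps,\delta,\alpha$, but never on $d$. Until Section \ref{sec:sphere} we write
\[
a=td^{3/2},\qquad\rho=\lambda a,\qquad\BP_a=\BP(\,\cdot\mid\vr(Z_0)\ge a).
\]

Let $\sigma$ be the uniform probability measure on $\BS^{d-1}$. The open half-spaces $D(u,s)=\{x:\langle x,u\rangle>s\}$, with $u\in\BS^{d-1}$ and $s\in\R$, carry the translation invariant measure $\mu=\sigma(\mathrm du)\dint s$. Let $\eta$ be a Poisson process whose intensity measure is the restriction of $\mu$ to $\{s>0\}$. Then $Z_0$ is the complement of the union of the half-spaces in $\eta$.

Let $h_K$ be the support function of $K$ and $W(K)=\int h_K\dint\sigma$. If $K$ is compact, convex and contains the origin $o$, then
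\begin{equation}\label{eq:contain}
\BP(K\subset Z_0)=e^{-W(K)} .
\end{equation}
We have $W([o,x])=b_d\|x\|$, where $b_d=\int(u_1)_+\,\sigma(\mathrm du)$ satisfies $(2\pi d)^{-1/2}\le b_d\le(\pi d)^{-1/2}$. In particular $\BE V(Z_0)=\kappa_d\,d!/b_d^d$ and $d/b_d\le3a/t$. If $f(K,z)\ge0$ is measurable and invariant under simultaneous translations of $K$ and $z$, then stationarity gives
\begin{equation}\label{eq:origin}
\BE f(Z_0,o)=\BE\,\frac1{V(Z_0)}\int_{Z_0}f(Z_0,z)\dint z .
\end{equation}

By Bernoulli's inequality,
\begin{equation}\label{eq:bern}
1-\theta\lambda^2\ge t^{-2\theta/d}\quad(0\le\theta\le1),\qquad1-\theta\lambda^2\le t^{-2\theta/d}\quad(\theta\ge1).
\end{equation}
Since $d\lambda^2$ increases with $d$, we also have, for $t\ge2$,
\begin{equation}\label{eq:size}
1\le\sqrt d\,\lambda\le\sqrt{2\ln t},\qquad dt\le\rho\le dt\sqrt{2\ln t}.
\end{equation}

\begin{lemma}\label{lem:cap}
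Let $Y$ be the first coordinate of a uniform point in $\BS^{d-1}$, $\BS^d$ or $B^d$. If $\eps\in(0,1]$ and $t\ge2$, then
\[
\BP\bigl((1-\eps)\lambda\le Y\le(1-\eps/2)\lambda\bigr)\ge c\,\eps\,t^{-1+\eps/2}.
\]
\end{lemma}

\begin{proof}
In each case the density of $Y$ is at least $c\sqrt d\,(1-y^2)^{d/2}$. On the given interval, \eqref{eq:bern} yields $(1-y^2)^{d/2}\ge t^{-1+\eps/2}$. By \eqref{eq:size}, the interval has length at least $\eps/(2\sqrt d)$.
\end{proof}

\begin{lemma}\label{lem:survive}
Let $K$ be a set of finite positive volume, and consider a Poisson process of half-spaces. Suppose that the mean number of half-spaces containing $x$, averaged over $x\in K$, is at most $L$. Then, with probability at least $\frac12e^{-L}$, at least the fraction $e^{-2L}$ of $K$ is uncovered. The same holds for hemispheres in $\BS^d$.
\end{lemma}

\begin{proof}
We may assume $L>0$. By Jensen's inequality, the uncovered fraction has mean at least $e^{-L}$. If $p$ is the probability in question, then $e^{-L}\le p+(1-p)e^{-2L}$, and so $p\ge1/(1+e^L)$.
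\end{proof}

\section{Geometric inequalities and stability results}

\subsection{Expected convex hulls}
Let $K$ be a convex body with centroid $g(K)$, and let $X_1,X_2,\ldots$ be independent uniform points in $K$. For $m\in\mathbb N$ define
\[
h_m(K,u)=\BE\max_{i\le m}\langle X_i-g(K),u\rangle,\qquad W_m(K)=\int h_m(K,u)\,\sigma(\mathrm du)=\BE\,W(\conv\{X_1,\ldots,X_m\}).
\]
Then $h_m(K,\cdot)$ is the support function of a convex subset of $K-g(K)$. It is translation invariant in $K$ and increasing in $m$, and $h_1=0$.

\begin{lemma}\label{lem:ury}
Let $\delta\in(0,1/5]$. For large $t$, if $\vr(K)\ge a$ and $m\ge t^{1-\delta}$, then $W_m(K)\ge(1-5\delta)\rho$.
\end{lemma}

\begin{proof}
Balls minimize $W_m$ at given volume \cite{HP}; we recall the argument. Write $X_i=X_i^*+s_iu$, where $X_i^*$ is uniform in the Steiner symmetral of $K$ about $u^\perp$ and $s_i$ is the height of the midpoint of the chord through $X_i$. The points $X_i^*-s_iu$ are uniform in the mirror image of $K$. Since $W(\conv\{x_1,\ldots,x_m\})$ is convex in $(x_1,\ldots,x_m)$, symmetrization does not increase $W_m$. Iterating, we get $W_m(K)\ge aW_m(B^d)$.

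Now $W_m(B^d)=\BE M$, where $M$ is the maximum of $m$ independent copies of the first coordinate $Y$ of a uniform point in $B^d$. By Lemma \ref{lem:cap}, $M\ge(1-4\delta)\lambda$ with probability at least $1-\exp(-c\delta t^\delta)$. The negative part of $M$ has mean at most $2^{1-m}\BE|Y|\le2^{1-m}d^{-1/2}\le2^{1-m}\lambda$. The assertion follows.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $Y=\langle X_1-g(K),u\rangle$ and $h=h_m(K,u)$. Then $\BP(Y\le h)\ge e^{-1/m}$, and $\BP(Y>\theta h)\le e\,m^{-\theta}$ for $1\le\theta\le2$.
\end{lemma}

\begin{proof}
The density $f$, the distribution function $F$ and the tail $T=1-F$ of $Y$ are log-concave. Hence so is the density $mfF^{m-1}$ of the maximum of $m$ copies of $Y$. By Gr\"unbaum's inequality, a log-concave variable lies on either side of its mean with probability at least $1/e$; see \cite[Lemma 5.4]{LV}. Thus $F(h)^m\ge1/e$, which gives the first claim and $T(h)\le1/m$. Also $T(0)\ge1/e$, so log-concavity gives $T(\theta h)\le T(h)^\theta T(0)^{1-\theta}\le e\,m^{-\theta}$.
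\end{proof}

\subsection{Stability of the Brunn--Minkowski inequality}
The next estimate comes from the classical proof by parallel sections. It is free of the dimension because it involves only one direction.

\begin{lemma}\label{lem:BM}
Let $K_0,K_1$ be convex bodies, $m\ge2$ and $\xi\in(0,1]$. If $h_m(K_0,u)\ge(1+\xi)h_m(K_1,u)$ for some $u\in\BS^{d-1}$, then
\[
V\Bigl(\frac{K_0+K_1}2\Bigr)\ge\Bigl(1+\frac{\xi^3}{1200\,m}\Bigr)\sqrt{V(K_0)V(K_1)} .
\]
\end{lemma}

\begin{proof}
Let $q_i$ be the quantile function of $\langle X,u\rangle$ for $X$ uniform in $K_i$. The section of $K_i$ at height $q_i(p)$ has $(d-1)$-volume $V(K_i)/q_i'(p)$. Applying the Brunn--Minkowski inequality to these sections, we get
\begin{equation}\label{eq:sections}
V\Bigl(\frac{K_0+K_1}2\Bigr)\ge\sqrt{V(K_0)V(K_1)}\int_0^1\frac{q_0'+q_1'}{2\sqrt{q_0'q_1'}}\dint p .
\end{equation}
The integrand is at least $1$, and it is at least $1+\xi^2/50$ on the set $S=\{q_0'\ge(1+\xi/2)q_1'\}$. It remains to show that $S$ has measure at least $\xi/(24m)$.

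Put $H_i=h_m(K_i,u)=\int_0^1(p-p^m)q_i'(p)\dint p$. Then
\[
\int_S(p-p^m)q_0'(p)\dint p\ge H_0-(1+\xi/2)H_1\ge\xi H_0/4 .
\]
The function $I=1/q_0'$ is concave, since the marginal density of $K_0$ is log-concave. Therefore $I(p)\ge\min\{p,1-p\}\sup I$. Moreover $p-p^m\le m\min\{p,1-p\}$, and $H_0\ge\int_0^1(p-p^2)\dint p/\sup I=1/(6\sup I)$. Hence $(p-p^m)q_0'(p)\le m/\sup I\le6mH_0$, which gives the bound for $S$.
\end{proof}

\subsection{Illumination bodies}
For a convex body $P$ and $\Delta>0$, the illumination body \cite{Wer} is the convex body
\[
I_\Delta(P)=\{x:V(\conv(P\cup\{x\}))\le(1+\Delta)V(P)\}.
\]

\begin{lemma}\label{lem:illum}
If $z\in(0,1)$ and $\Delta=\int(u_1/z-1)_+\,\sigma(\mathrm du)$, then $\vr(I_\Delta(P))\le\vr(P)/z$.
\end{lemma}

\begin{proof}
Since $V(\conv(B^d\cup\{x\}))=\kappa_d\bigl(1+\int(\langle x,u\rangle-1)_+\,\sigma(\mathrm du)\bigr)$, equality holds for balls. Let $P^*$ be the Steiner symmetral and $\bar P$ the mirror image of $P$ with respect to $u^\perp$. Suppose that $x\in u^\perp$ and $x+s_1u,\ x+s_2u\in I_\Delta(P)$. Then $x-s_2u\in I_\Delta(\bar P)$. Move the chords of $P$ at constant speed to those of $\bar P$, and move $x+s_1u$ to $x-s_2u$ in the same time. By \cite{RS}, the volume of the convex hull is a convex function of time. Hence $x+\frac12(s_1-s_2)u\in I_\Delta(P^*)$. This shows that $V(I_\Delta(P))\le V(I_\Delta(P^*))$. Now pass to a sequence of symmetrals converging to a ball.
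\end{proof}

\section{Log-concavity of the Crofton cell}\label{sec:logconc}

\begin{proposition}\label{prop:PL}
Let $A_0,A_1$ be Borel sets of convex bodies, $\theta\in(0,1)$ and $y>0$. If $\vr((1-\theta)K_0+\theta K_1)\ge y$ for all $K_0\in A_0$ and $K_1\in A_1$, then
\[
\BP(\vr(Z_0)\ge y)\ge\BP(Z_0\in A_0)^{1-\theta}\,\BP(Z_0\in A_1)^\theta .
\]
\end{proposition}

\begin{proof}
By inner regularity we may assume that $A_0,A_1$ are compact in the Hausdorff metric. Let $y'<y$, and choose open sets $O_i\supset A_i$ for which the hypothesis holds with $y'$ in place of $y$.

Partition $\BS^{d-1}$ into Borel sets $U_1,\ldots,U_n$ of positive measure and small diameter, and fix $u_j\in U_j$. For $s\in(0,\infty)^n$ let $P(s)=\{x:\langle x,u_j\rangle\le s_j\text{ for all }j\}$. Then
\[
P((1-\theta)s+\theta s')\supset(1-\theta)P(s)+\theta P(s').
\]
Let $S_j$ be the least $s$ such that $D(u,s)\in\eta$ for some $u\in U_j$. The $S_j$ are independent and exponentially distributed, so $S=(S_1,\ldots,S_n)$ has a log-concave density. The Pr\'ekopa--Leindler inequality gives
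\begin{equation}\label{eq:PLn}
\BP(\vr(P(S))\ge y')\ge\BP(P(S)\in O_0)^{1-\theta}\,\BP(P(S)\in O_1)^\theta .
\end{equation}

Almost surely $Z_0$ lies in the interior of some ball $TB^d$, and the finitely many half-spaces $D(u,s)\in\eta$ with $s\le T$ have distinct directions. For a fine partition these directions lie in different sets $U_j$. Then $P(S)$ is cut out by slight rotations of these half-spaces and by half-spaces that miss $TB^d$. Hence $P(S)\to Z_0$ almost surely as the mesh tends to zero. Since $\{\vr\ge y'\}$ is closed and the $O_i$ are open, \eqref{eq:PLn} remains true for $Z_0$. Finally let $y'\uparrow y$.
\end{proof}

Define $G(y)=-\ln\BP(\vr(Z_0)\ge y)$ for $y\ge0$. It is finite by \eqref{eq:contain}, and $G(0)=0$. By the Brunn--Minkowski inequality, $\vr$ is concave. So Proposition \ref{prop:PL} shows that \emph{$G$ is convex}.

\section{Asymptotic distribution of the size of the Crofton cell}

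\begin{lemma}\label{lem:moment}
If $q\in(0,1)$, $k\in\mathbb N$ and $k\le qt/3$, then $\BE\bigl[\mathbf 1\{\vr(Z_0)\ge a\}\,e^{(1-q)W_k(Z_0)}\bigr]\le1$.
\end{lemma}

\begin{proof}
For $x=(x_1,\ldots,x_k)$ let $w(x)=W(\conv\{o,x_1,\ldots,x_k\})$. Then $w(x)\ge b_d\max_i\|x_i\|$. By Jensen's inequality,
\[
e^{(1-q)W_k(Z_0)}\le V(Z_0)^{-k}\int_{Z_0^k}e^{(1-q)w(x)}\dint x .
\]
By \eqref{eq:contain}, the expectation in question is therefore at most
\[
(\kappa_da^d)^{-k}\int_{(\R^d)^k}e^{-qw(x)}\dint x\le\frac{(dk)!}{(qb_da)^{dk}}\le\Bigl(\frac{3k}{qt}\Bigr)^{dk}\le1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\delta\in(0,1/5)$, $k=\lceil t^{1-\delta}\rceil$ and $q=6t^{-\delta}$. Lemmas \ref{lem:ury} and \ref{lem:moment} give $G(a)\ge(1-q)(1-5\delta)\rho$ for large $t$. This proves the upper bound.

For the lower bound let $\eps\le1/2$ and put $a'=(1+\eps)a$, $\rho'=(1+\eps)^2\rho$ and $y=(1+\eps)\lambda$. With probability $e^{-\rho'}$, no half-space of $\eta$ has $s\le\rho'$. For $\|x\|\le a'$, the half-spaces with $s>\rho'$ that contain $x$ have measure at most $a'\int(u_1-y)_+\,\sigma(\mathrm du)$. This vanishes if $y\ge1$. If $y<1$, then $d$ exceeds $\ln t$ times a positive constant depending on $\eps$. In that case \eqref{eq:bern} bounds the measure, for large $t$, by
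\[
a'b_d(1-y^2)^{(d-1)/2}\le dt\cdot t^{-(1+\eps)^2(1-1/d)}\le dt^{-\eps}=:L .
\]
Apply Lemma \ref{lem:survive} to $a'B^d$ and these half-spaces. Since $e^{-2L}(1+\eps)^d\ge1$ for large $t$, we obtain $G(a)\le\rho'+L+\ln2\le(1+3\eps)\rho$. As $\eps$ is arbitrary, the proof is complete.
\end{proof}

Convexity turns Theorem B into bounds for the increments of $G$. We have $\lambda(2t)\le\sqrt2\,\lambda(t)$ by \eqref{eq:bern}, and hence $G(2a)\le3\rho$ for large $t$. So, for large $t$ and all $\theta\ge0$,
\begin{align}
G((1+\theta)a)-G(a)&\ge\theta G(a)\ge\theta dt/2,\label{eq:up}\\
G(a)-G(e^{-\theta}a)&\le\theta G(2a)\le3\theta\rho.\label{eq:down}
\end{align}

\section{Probabilistic inequalities}\label{sec:prob}

Fix $\eps\in(0,1]$ and put
\[
\delta=\eps/100,\qquad k=\lceil t^{1-\delta}\rceil,\qquad m=\lceil t^{1-\delta}/d\rceil,\qquad J=dt^{2\delta}.
\]
We call a convex body $K$ \emph{regular} if
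\[
\vr(K)\ge a,\qquad\diam K\le2ta,\qquad W_k(K)\le(1+\delta)\rho,\qquad\max_uh_m(K,u)\le(1+\delta)\min_uh_m(K,u),
\]
where $u$ ranges over $\BS^{d-1}$. Since $m\le k$, a regular body satisfies
\begin{equation}\label{eq:hm}
h_m(K,u)\le(1+\delta)^2\rho\qquad\text{for all }u\in\BS^{d-1}.
\end{equation}

\begin{lemma}\label{lem:regular}
For large $t$, $\BP_a(Z_0\text{ is not regular})\le\exp(-dt^{\delta/2})$.
\end{lemma}

\begin{proof}
Suppose that $\vr(Z_0)\ge a$ and $\diam Z_0>2ta$. Let $x_0$ be a point of $Z_0$ farthest from $o$. Then $\frac34x_0+\frac14Z_0$ lies in $Z_0$ and outside $\frac12taB^d$. By Markov's inequality and \eqref{eq:contain}, this event has probability at most
\[
\frac{4^d}{\kappa_da^d}\int_{\|x\|\ge ta/2}e^{-b_d\|x\|}\dint x\le\Bigl(\frac{24}t\Bigr)^de^{-b_dta/4}\le e^{-dt^2/11}.
\]
By Theorem B and \eqref{eq:size}, its $\BP_a$-probability is at most $e^{-dt}$ for large $t$.

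Next, Lemma \ref{lem:moment} with $q=6t^{-\delta}$ and Theorem B give
\[
\BP_a\bigl(W_k(Z_0)>(1+\delta)\rho\bigr)\le e^{G(a)-(1-q)(1+\delta)\rho}\le e^{-\delta dt/2}.
\]

The last condition is trivial if $m=1$. So let $m\ge2$; then $m\le2t^{1-\delta}/d$. Put $\xi=\delta/10$. Let $M>0$ be a median of $h_m(Z_0,u)$ under $\BP_a$. By isotropy it may be chosen independently of $u$. For fixed $u$ consider
\[
A_0=\{\vr\ge a,\ h_m(\cdot,u)\ge(1+\xi)M\},\qquad A_1=\{\vr\ge a,\ h_m(\cdot,u)\le M\}.
\]
By Lemma \ref{lem:BM}, if $K_i\in A_i$, then $\vr(\frac12(K_0+K_1))\ge(1+\theta)a$ with $\theta=\xi^3/(2400md)$. Proposition \ref{prop:PL} and \eqref{eq:up} yield
\[
\BP_a(Z_0\in A_0)\,\BP_a(Z_0\in A_1)\le e^{-2[G((1+\theta)a)-G(a)]}\le e^{-\theta dt}\le\exp(-\xi^3dt^\delta/4800).
\]
The second factor on the left is at least $1/2$. The event $h_m(Z_0,u)\le M/(1+\xi)$ is bounded in the same way. Take a $\xi$-net of $\BS^{d-1}$ with at most $(3/\xi)^d$ points. Outside an event of $\BP_a$-probability at most $4(3/\xi)^d\exp(-\xi^3dt^\delta/4800)$, the function $h_m(Z_0,\cdot)$ lies between $M/(1+\xi)$ and $(1+\xi)M$ on the net. Since it is sublinear, on the whole sphere we then have
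\[
\frac M{1+\xi}-\xi\,\frac{1+\xi}{1-\xi}M\le h_m(Z_0,\cdot)\le\frac{1+\xi}{1-\xi}M .
\]
The ratio of the two bounds is at most $1+\delta$. Adding the three estimates proves the lemma.
\end{proof}

We now show that a distant point of a regular body can be cut off in many ways at almost no loss of volume. Let $K$ be regular, and let $x\in K$ satisfy $\|x-g(K)\|\ge(1+\eps)a$. Let $w$ be the unit vector in the direction of $x-g(K)$, and put
\[
K'=\{z\in K:\langle z-g(K),w\rangle\le2\rho\}.
\]
By \eqref{eq:hm} and Lemma \ref{lem:tail},
\begin{equation}\label{eq:Kprime}
V(K')\ge e^{-1/m}V(K).
\end{equation}
A half-space $D$ is called \emph{cheap} for $(K,x)$ if $x\in D$ and $V(K'\cap D)\le t^{-1-\delta}V(K)$.

\begin{lemma}\label{lem:cheap}
For large $t$, the cheap half-spaces for $(K,x)$ have $\mu$-measure at least $2J$.
\end{lemma}

\begin{proof}
Assume that $g(K)=o$. Consider the half-spaces $D(u,s)$ with $u=yw+\sqrt{1-y^2}\,v$, where $v\in\BS^{d-1}\cap w^\perp$ and
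\[
(1-\eps/4)\lambda\le y\le(1-\eps/8)\lambda,\qquad(1+\eps/4)\rho\le s<(1+\eps/2)\rho .
\]
They all contain $x$, because $\langle x,u\rangle\ge(1+\eps)(1-\eps/4)\rho\ge(1+\eps/2)\rho$. By Lemma \ref{lem:cap} and \eqref{eq:size}, their measure is at least $c\,\eps^2dt^{\eps/8}$. Since $\eps/8>2\delta$, it suffices to show that at least the fraction $\eps/25$ of them is cheap.

\emph{Case 1: $\lambda\ge\eps/32$.} By \eqref{eq:size} we have $d\le2048\,\eps^{-2}\ln t$, and so $m\ge t^{1-2\delta}$ for large $t$. By \eqref{eq:hm}, $s\ge(1+\eps/8)h_m(K,u)$. Lemma \ref{lem:tail} gives
\[
V(K\cap D(u,s))\le e\,t^{-(1-2\delta)(1+\eps/8)}V(K)\le t^{-1-\delta}V(K).
\]
So all these half-spaces are cheap.

\emph{Case 2: $\lambda<\eps/32$.} Now $1/d\le\lambda^2\le\delta/10$. Let $\bar h$ be the mean of $h_k(K,\cdot)$ over $\BS^{d-1}\cap w^\perp$. By sublinearity, the average of the two values $h_k(K,\pm yw+\sqrt{1-y^2}\,v)$ is at least $(1-y^2)h_k(K,v)$. Integration over $\BS^{d-1}$ gives $W_k(K)\ge(1-1/d)\bar h$, and hence $\bar h\le(1+2\delta)\rho$. By Markov's inequality, at least the fraction $\eps/25$ of the vectors $v$ satisfies $h_k(K,v)\le(1+\eps/16)\rho$.

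For such a $v$, every $z\in K'\cap D(u,s)$ satisfies
\[
\langle z,v\rangle>s-2\lambda\rho\ge(1+3\eps/16)\rho\ge(1+\eps/9)h_k(K,v).
\]
By Lemma \ref{lem:tail}, $V(K'\cap D(u,s))\le e\,k^{-1-\eps/9}V(K)\le t^{-1-\delta}V(K)$ for large $t$. Since $y$ and $v$ are independent under $\sigma$, the claim follows.
\end{proof}

Let $K$ and $x$ be as above, and let $z\in K$. We call the triple $(K,x,z)$ \emph{admissible} if the cheap half-spaces for $(K,x)$ that do not contain $z$ have measure at least $J$. This notion is translation invariant. For large $t$,
\begin{equation}\label{eq:manyz}
V(\{z:(K,x,z)\text{ is admissible}\})\ge V(K)/6 .
\end{equation}
To see this, fix a family of cheap half-spaces of measure exactly $2J$. For $z$ uniform in $K'$, the members containing $z$ have mean measure at most $2eJt^{-1-\delta}\le J/2$, by \eqref{eq:Kprime}. So at least half of the points $z\in K'$ give an admissible triple, and \eqref{eq:manyz} follows.

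\begin{lemma}\label{lem:sprinkle}
For large $t$ and every $x\in\R^d$, $\BP_a((Z_0,x,o)\text{ is admissible})\le e^{-J/2}$.
\end{lemma}

\begin{proof}
Let $\mathcal D_x$ be the set of half-spaces that contain $x$ but not $o$. Its measure is $b_d\|x\|$. Let $Z^x$ be the cell determined by the half-spaces of $\eta$ outside $\mathcal D_x$. We have $x\in Z_0$ if and only if $\eta(\mathcal D_x)=0$, and in that case $Z_0=Z^x$. By independence,
\begin{equation}\label{eq:sw1}
\BP((Z_0,x,o)\text{ is admissible})=e^{-b_d\|x\|}\,\BP((Z^x,x,o)\text{ is admissible}).
\end{equation}

Condition on $Z^x=K$, where $(K,x,o)$ is admissible. Choose a family $\mathcal C\subset\mathcal D_x$ of cheap half-spaces with $\mu(\mathcal C)=J$. With probability $e^{J-b_d\|x\|}$, the process $\eta$ has no point in $\mathcal D_x\setminus\mathcal C$. Independently of this, Lemma \ref{lem:survive} applies to $K'$ and the restriction of $\eta$ to $\mathcal C$, with
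\[
L=3Jt^{-1-\delta}=3dt^{\delta-1}.
\]
If both events occur, then $V(Z_0)\ge e^{-2L-1/m}V(K)$ by \eqref{eq:Kprime}. Since $md\ge t^{1-\delta}$, this implies $\vr(Z_0)\ge e^{-\theta}a$ with $\theta=7t^{\delta-1}$. Consequently
\[
e^{-G(e^{-\theta}a)}\ge\tfrac12e^{-L}\,e^{J-b_d\|x\|}\,\BP((Z^x,x,o)\text{ is admissible}).
\]
Together with \eqref{eq:sw1} and \eqref{eq:down}, this bounds the conditional probability by $2\exp(L+3\theta\rho-J)$. By \eqref{eq:size}, $3\theta\rho\le21dt^\delta\sqrt{2\ln t}$. As $J=dt^{2\delta}$, the assertion follows.
\end{proof}

\section{Limit shapes}

\begin{proof}[Proof of Theorem A]
We keep the notation of Section \ref{sec:prob} and let $t$ be large.

\emph{The circumradius.} Let $\mathcal B$ be the set of regular bodies with $R(K)>(1+2\eps)a$. For $K\in\mathcal B$ let $x_0\in K$ be farthest from $g(K)$. Every point $x$ of $(1-\eps/6)x_0+(\eps/6)K$ satisfies
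\[
\|x-g(K)\|\ge(1-\eps/3)\|x_0-g(K)\|\ge(1+\eps)a .
\]
These points fill a volume of at least $(\eps/6)^d\kappa_da^d$. Apply \eqref{eq:origin} to $f(K,z)=V(\{x:(K,x,z)\text{ is admissible}\})$. By \eqref{eq:manyz} and Lemma \ref{lem:sprinkle},
\[
\tfrac16(\eps/6)^d\kappa_da^d\,\BP_a(Z_0\in\mathcal B)\le\int_{\|x\|\le2ta}\BP_a((Z_0,x,o)\text{ is admissible})\dint x\le\kappa_d(2ta)^de^{-J/2}.
\]
Hence $\BP_a(Z_0\in\mathcal B)\le6(12t/\eps)^de^{-J/2}\le e^{-J/4}$.

\emph{Lower bound for the inradius.} We claim that every regular body satisfies $r(K)\ge\rho-\eps a$. This is trivial if $\lambda<\eps$. Otherwise $m\ge t^{1-2\delta}$, as in Case 1 above. Lemma \ref{lem:ury} and regularity then give $h_m(K,\cdot)\ge(1-11\delta)\rho$. Thus $K$ contains the ball of radius $(1-11\delta)\rho$ about its centroid.

\emph{Upper bound for the inradius.} Put $\rho_1=\rho+\eps a$ and $q=3/(\eps t)$. If $r(Z_0)>\rho+2\eps a$, then the points $z$ with $z+\rho_1B^d\subset Z_0$ fill a volume of at least $\kappa_d(\eps a)^d$. The convex hull of $o$ and $z+\rho_1B^d$ has $W\ge(1-q)\rho_1+qb_d\|z\|$. By Markov's inequality and \eqref{eq:contain},
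\[
\BP(r(Z_0)>\rho+2\eps a)\le\Bigl(\frac d{qb_d\eps a}\Bigr)^de^{-(1-q)\rho_1}\le e^{-(1-q)(1+\eps)\rho}.
\]
By Theorem B, the $\BP_a$-probability of this event is at most $e^{-\eps dt/2}$.

Combine these bounds with Lemma \ref{lem:regular} and replace $\eps$ by $\eps/2$. The probability in Theorem A is then at most $3\exp(-dt^{\eps/400})$.

Finally, up to translations, the law of the typical cell $Z$ has density proportional to $1/V$ with respect to the law of $Z_0$; see \cite[Theorem 10.4.1]{SW}. By \eqref{eq:up}, $\BP_a(\vr(Z_0)\le2a)\ge1/2$. So every translation invariant Borel set $A$ satisfies
\[
\BP(Z\in A\mid\vr(Z)\ge a)\le2^{d+1}\,\BP_a(Z_0\in A).
\]
Since $3\cdot2^{d+1}\exp(-dt^{\eps/400})\le\exp(-dt^{\eps/500})$ for large $t$, the theorem follows.
\end{proof}

\section{The Crofton cell in spherical space}\label{sec:sphere}

Let $Z_0$ be the cell containing a fixed point $\sfp\in\BS^d$, and put $t=\gamma/d$. Orient the unit normals $U_1,\ldots,U_n$ of the hyperspheres so that $\langle U_i,\sfp\rangle>0$. Then $Z_0=\{x\in\BS^d:\langle x,U_i\rangle\ge0\text{ for all }i\}$.

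For $z\in\BS^d$ let $\Pi_z(u)=u/\langle u,z\rangle-z$ be the gnomonic projection to $z^\perp\cong\R^d$. Its Jacobian is $\langle u,z\rangle^{-(d+1)}$. The points $\Pi_\sfp(U_i)$ form a Poisson process $\zeta$ with intensity measure $\gamma\nu$. Here $\nu$ is a probability measure with radially decreasing density, and
\begin{equation}\label{eq:nu}
\nu\bigl(y^{-1}\sqrt{1-y^2}\,B^d\bigr)=1-\phi(y),\qquad0<y<1.
\end{equation}

Orthogonal projection shows that $v(\alpha)/\sin^d\alpha$ increases on $(0,\pi/2]$ and lies between $3^{-d}$ and $1/2$. For $0<b<b'<1$, the proof of Lemma \ref{lem:cap} gives
\begin{equation}\label{eq:gap}
\gamma\bigl(\phi(b'\lambda)-\phi(b\lambda)\bigr)\ge c(b'-b)\,dt\,(1-b'^2\lambda^2)^{d/2}\ge c(b'-b)\,d\,t^{1-b'^2}.
\end{equation}
So, for large $t$, a factor $C^d$ in front of $e^{-\gamma\phi(b\lambda)}$ can be absorbed by an arbitrarily small change of $b$, provided that $C$ does not depend on $d$ and $t$.

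\begin{proposition}\label{prop:compress}
Let $\beta\in(0,\pi/2)$ and $\eps\in(0,1/2)$. For large $t$,
\[
\BP\bigl(\vr(\conv\zeta)\le\cot\beta\bigr)\le\exp\bigl(-\gamma\phi((1-2\eps)\lambda\sin\beta)\bigr).
\]
\end{proposition}

\begin{proof}
Put $y_1=\lambda\sin\beta$ and $k=t(1-y_1^2)^{d/2}$. By \eqref{eq:bern}, $t^{\cos^2\beta}\le k\le t$. A direct calculation gives $\lambda(k)=y_1\cot\beta/\sqrt{1-y_1^2}$. Let
\[
y_2=(1-\eps)y_1,\qquad z=\frac{y_2\cot\beta}{\sqrt{1-y_2^2}}\le(1-\eps)\lambda(k),
\]
and let $\Delta$ be as in Lemma \ref{lem:illum}. By Lemma \ref{lem:cap},
\[
\Delta\ge\tfrac\eps2\,\sigma\bigl(\{u_1\ge(1-\eps/2)\lambda(k)\}\bigr)\ge c\,\eps^2k^{-1+\eps/4}.
\]
Lemma \ref{lem:illum} and \eqref{eq:nu} show that
\begin{equation}\label{eq:nuI}
\nu(I_\Delta(P))\le1-\phi(y_2)\qquad\text{whenever }\vr(P)\le\cot\beta .
\end{equation}

We have $\BP(n>e^2\gamma)\le e^{-\gamma}$. Suppose that $d+1\le n\le e^2\gamma$ and $\vr(\conv\zeta)\le\cot\beta$. By Carath\'eodory's theorem, some $d+1$ points of $\zeta$ span a simplex of volume at least $V(\conv\zeta)/\binom n{d+1}$. For large $t$ this is at least $t^{-2d}V(\conv\zeta)$. Start with this set $S$ of points. As long as some point of $\zeta$ lies outside $I_\Delta(\conv S)$, add it to $S$. Each step multiplies $V(\conv S)$ by more than $1+\Delta$. So the procedure stops with
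\[
|S|\le d+1+\frac{2d\ln t}{\ln(1+\Delta)}\le s:=\lfloor dk^{1-\eps/5}\rfloor
\]
for large $t$. At that stage $\zeta\setminus S\subset I_\Delta(\conv S)$ and $\vr(\conv S)\le\cot\beta$.

By the multivariate Mecke formula and \eqref{eq:nuI}, the mean number of $j$-element subsets of $\zeta$ with these two properties is at most $\gamma^je^{-\gamma\phi(y_2)}/j!$. The same expression bounds $\BP(n=j)$ for $j\le d$. Since $d\le s\le\gamma$, the probability in question is at most
\[
e^{-\gamma}+e^{-\gamma\phi(y_2)}\sum_{j\le s}\frac{\gamma^j}{j!}\le2(et)^se^{-\gamma\phi(y_2)}\le\exp\bigl(dk^{1-\eps/6}-\gamma\phi(y_2)\bigr).
\]
By the first inequality in \eqref{eq:gap}, $\gamma\phi(y_2)$ exceeds $\gamma\phi((1-2\eps)y_1)$ by at least $c\,\eps\,dk\sin\beta$. This proves the proposition.
\end{proof}

If $n\ge d+1$, the spherical convex hull $Q$ of the $U_i$ is almost surely a proper convex body with interior points. It is determined by $Z_0$, being the reflection of its polar body. The function
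\[
z\mapsto V(\Pi_zQ)=\int_Q\langle u,z\rangle^{-(d+1)}\dint u
\]
on the interior of $Z_0$ has a unique minimizer $\fc$, and $\Pi_\fc Q$ has its centroid at the origin; see \cite[Sec.~3]{GHS} and \cite[Sec.~4.1]{HR}. Define $\beta(Z_0)$ by $\cot\beta(Z_0)=\vr(\Pi_\fc Q)$, and put $\beta(Z_0)=\pi/2$ if $n\le d$. This quantity is rotation invariant. The body $-\Pi_\fc Z_0$ is the polar of $\Pi_\fc Q$, so the Blaschke--Santal\'o inequality gives
\begin{equation}\label{eq:santalo}
\tan\beta(Z_0)\ge\vr(\Pi_\fc Z_0).
\end{equation}

\begin{lemma}\label{lem:beta}
Let $\beta\in(0,\pi/2)$ and $\eps\in(0,1)$. For large $t$,
\[
\BP(\beta(Z_0)\ge\beta)\le\exp\bigl(-\gamma\phi((1-\eps)\lambda\sin\beta)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\theta\in(0,1)$ and suppose that $n\ge d+1$. Put $M=\conv(Z_0\cup\{o\})\subset\R^{d+1}$. This is the intersection of the unit ball with the cone spanned by $Z_0$. The set $M'=(1-\theta)\fc+\theta M$ is contained in $M$ and has volume $\theta^{d+1}V(M)$. Hence the directions $z$ of its points make up at least the fraction $\theta^{d+1}$ of $Z_0$. Each such $z$ satisfies $\langle u,z\rangle\ge(1-\theta)\langle u,\fc\rangle$ for all $u\in Q$. Therefore $\vr(\Pi_zQ)\le(1-\theta)^{-2}\cot\beta(Z_0)$.

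By isotropy, \eqref{eq:origin} holds on the sphere, with rotations in place of translations. We have $\Pi_\sfp Q=\conv\zeta$, and this set has volume zero if $n\le d$. It follows that
\[
\BP(\beta(Z_0)\ge\beta)\le\theta^{-(d+1)}\,\BP\bigl(\vr(\conv\zeta)\le(1-\theta)^{-2}\cot\beta\bigr).
\]
Choose $\theta$ small in terms of $\beta$ and $\eps$, apply Proposition \ref{prop:compress}, and absorb the prefactor by \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Theorem C]
We may assume that $\eps$ is small in terms of $\alpha$.

\emph{The lower bound.} Define $\alpha'<\pi/2$ by $\sin\alpha'=(1+\eps)\sin\alpha$, and put $y'=(1+\eps)^2y$. With probability $e^{-\gamma\phi(y')}$, no normal $U$ has $\langle U,\sfp\rangle\le y'$. Let $x=\cos\vartheta\,\sfp+\sin\vartheta\,w$, where $w\perp\sfp$ is a unit vector and $0<\vartheta\le\alpha'$. If $\langle U,\sfp\rangle>y'$ and $\langle U,x\rangle<0$, then $-\langle U,w\rangle>\langle U,\sfp\rangle\cot\alpha'$. Hence
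\[
\langle U,\sin\alpha'\,\sfp-\cos\alpha'\,w\rangle>y'/\sin\alpha'=(1+\eps)\lambda .
\]
By \eqref{eq:bern}, the mean number of such normals is at most
\[
\gamma\bigl(1-(1+\eps)^2\lambda^2\bigr)_+^{d/2}\le dt^{-\eps}=:L .
\]
Apply Lemma \ref{lem:survive} to the cap of radius $\alpha'$ about $\sfp$. For large $t$ we have $e^{-2L}v(\alpha')\ge e^{-2L}(1+\eps)^dv(\alpha)\ge v(\alpha)$. So
\[
\BP(\sigma_d^\circ(Z_0)\ge v(\alpha))\ge\tfrac12e^{-L-\gamma\phi(y')}.
\]
Since $\eps$ is arbitrary, \eqref{eq:gap} gives the lower bound.

\emph{The upper bound and} (i). Suppose that $\sigma_d^\circ(Z_0)\ge v(\alpha)$ and $n\ge d+1$. Let $C$ be the cap of radius $\alpha$ about $\fc$, and let $|C|$ be its spherical Lebesgue measure. Let $p$ be the fraction of $Z_0$ at distance more than $\alpha+\eps$ from $\fc$, and put $\tau=\cos\alpha/\cos(\alpha+\eps)>1$. The Jacobian of $\Pi_\fc$ increases with the distance from $\fc$. It equals $j=(\cos\alpha)^{-(d+1)}$ on the boundary of $C$. Therefore
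\[
V(\Pi_\fc Z_0)\ge V(\Pi_\fc C)+p\,|C|\,j\,(\tau^{d+1}-1)\ge\bigl(1-p+p\tau^{d+1}\bigr)V(\Pi_\fc C)\ge\tau^{pd}\kappa_d\tan^d\alpha .
\]
By \eqref{eq:santalo}, $\tan\beta(Z_0)\ge\tau^p\tan\alpha$. In particular $\beta(Z_0)\ge\alpha$, which also holds if $n\le d$. So Lemma \ref{lem:beta} gives the upper bound.

If (i) fails, then $n\le d$ or $p>\eps$. In both cases $\beta(Z_0)\ge\beta_1$, where $\beta_1>\alpha$ is defined by $\tan\beta_1=\tau^\eps\tan\alpha$. Fix $b,b'$ with $\sin\alpha<b<b'<\sin\beta_1$. By Lemma \ref{lem:beta}, the lower bound and \eqref{eq:gap}, the conditional probability that (i) fails is, for large $t$, at most
\[
\exp\bigl(-\gamma(\phi(b'\lambda)-\phi(b\lambda))\bigr)\le\exp\bigl(-c(b'-b)\,d\,t^{1-b'^2}\bigr).
\]

\emph{Proof of} (ii). Put $\varrho=\arcsin y\le\alpha$. If (ii) fails, then the centres of the caps of radius $\varrho+\eps/2$ that meet no hypersphere form a set of measure at least $v(\eps/2)$. By Markov's inequality, this has probability at most
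\[
\bigl(3/\sin(\eps/2)\bigr)^d\exp\bigl(-\gamma\phi(\sin(\varrho+\eps/2))\bigr).
\]
We have $\sin(\varrho+\eps/2)\ge b''\lambda$ for some $b''\in(\sin\alpha,1)$ that depends only on $\alpha$ and $\eps$. The lower bound and \eqref{eq:gap} now bound the conditional probability as in the proof of (i). Choosing $\delta$ small enough completes the proof.
\end{proof}

\end{document}
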